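# Hardness of Connectivity with Uncertainty Regions, Directly from SAT

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Best-Case Connectivity with Uncertainty* (BCU) problem, one point is selected from each of a family of planar regions so as to minimize the longest edge of a spanning tree. Chambers et al. proved that BCU is NP-hard for vertical point pairs at unit distance, for vertical unit segments and for unit squares, and that for point pairs it is hard to approximate within a factor below $\sqrt5/2$. Their proofs use Planar 3-SAT and two families of gadgets. We obtain all four statements from one short reduction from ordinary SAT. The instance is a rectangular array with one row per occurrence of a literal, and no planar drawing is needed. The same array also rules out approximation schemes for segments and squares, and proves NP-hardness for disjoint unit disks.

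## 1 Introduction

Suppose that each node of a wireless network may be placed anywhere in a prescribed region, and that all nodes have the same range. A basic design question is how small this range can be if the network is to be connected.

For a finite set $P\subset\mathbb R^2$ and $\alpha\ge0$, the *connectivity graph* $G_\alpha$ has vertex set $P$ and joins two points when their Euclidean distance is at most $2\alpha$. Chambers et al. [4] posed the following problem.

**The BCU Problem.** Given a finite family of *uncertainty regions* in the plane, determine the least $\alpha$ such that one point can be selected from each region with $G_\alpha$ connected.

### 1.1 Related Work.

The hardness proofs in [4] start from Planar 3-SAT [8] and a grid drawing of the formula. The drawing is replaced by variable gadgets built from three kinds of parts, clause gadgets and two kinds of connectors. Squares require a second set of gadgets. We take from [4] the encoding of a truth value by the upper or lower point of a pair, and the integrality argument that gives the factor $\sqrt5/2$. On the algorithmic side, Cabello and Gajser [3] showed that BCU for points and segments is fixed-parameter tractable in the number of segments.

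The closest recent construction is that of Bishnu, Dey, Gangopadhyay and Nandy [2]. They prove that it is NP-complete to select points from disjoint horizontal and vertical unit grid segments so that the unit-distance graph is connected. Their reduction is from Rectilinear Monotone Planar 3-SAT. It enforces consistency by placing, between two Boolean segments, a segment that becomes isolated under one combination of their values. Our *tests* are the same device.

Without the geometry, hardness is easy: one joins each clause to a common root through its true literals. Biniaz, Maheshwari and Smid [1] do this in metric spaces, and Kern, Firbas and Sorge [7] do it for switch graphs. Our contribution is a way to realize this scheme in the plane for an arbitrary formula.

### 1.2 Our Main Results.

We reprove the hardness results of [4], which are Theorems 1–4 of that paper. The only outside result we use is the NP-hardness of SAT [5].

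1. BCU is NP-hard for disjoint vertical unit point pairs, vertical unit segments and unit squares, all with integer coordinates. One construction covers the three cases. See Section 2.1.
2. For point pairs, approximation within a factor below $\sqrt5/2$ is NP-hard. We also get constant gaps for segments and squares, for which [4] gives none. See Section 2.2.
3. BCU is NP-hard for disjoint unit disks, a case left open in [4]. See Section 2.3.

## 2 Hardness Results for BCU

We reduce from SAT for formulas in which each clause is nonempty and is either *positive* (no variable is negated) or *negative* (every variable is negated). This restriction is well known to be hard [6], and the argument is short. Given any CNF formula, replace each literal $\neg x$ by a new variable $x'$, and add the clause $\neg x\vee\neg x'$. A solution of the old formula extends by $x'=\neg x$. A solution of the new formula also satisfies the old one, because $x'$ implies $\neg x$.

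Let $\Phi$ be such a formula, with variables $x_1,\dots,x_n$. List its literal occurrences as $\ell_1,\dots,\ell_M$, clause by clause, **with the negative clauses first**.

### 2.1 BCU when the regions are point pairs, line segments or unit squares

**Theorem 1.** *Let $K$ be the pair $\{(0,0),(0,1)\}$, the segment $\{0\}\times[0,1]$, or the square $[0,1]^2$. BCU is NP-hard for pairwise disjoint translates of $K$ by integer vectors.*

*Proof.* Let $w$ be the width of $K$. We use the constants below, and the reader may keep the first line in mind throughout.

| $K$ | $w$ | column spacing $s=1+w$ | reach $d=2+w$ | row spacing $H=2d+2$ |
|---|---|---|---|---|
| pair or segment | 0 | 1 | 2 | 6 |
| square | 1 | 2 | 3 | 8 |

We construct an instance whose optimum is at most $d/2$ exactly when $\Phi$ is satisfiable. Thus two selected points are adjacent when their distance is at most $d$.

Write $R(a,y)=K+(sa,y)$, and say that this region lies in *column* $a$. We identify a region with its selected point. The point is *high* if it has the largest $y$-coordinate in its region, and *low* if it has the smallest.

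#### Overview of the gadgets

Rows carry connectivity, and columns carry truth values. A row can stay connected whichever values pass through it, and the regions that pass a value from one row to the next are always leaves. The two signals therefore cross without interfering. Each row has one break, which its literal can close. Figure 1 shows a complete instance.

```
column   0       4       8       12

row 4    # o o o c o o o c   ^ o #      x2
         #       t       t       #
row 3    # o o o c   ^ o c o o o #      x1
         #       t       t
row 2    # o o o c o o o c   v o #      not x2
         #       t       t       #
row 1    # o o o c   v o c o o o #      not x1
```

**Figure 1.** Schema for $(\neg x_1\vee\neg x_2)\wedge(x_1\vee x_2)$. Copies are marked `c`, tests `t`, raised and lowered switches `^` and `v`, other row regions `o`, and walls `#`.

#### The rows

For $1\le r\le M$, start row $r$ with the regions $R(a,Hr)$, $1\le a\le 4n+3$. Let $x_i$ be the variable of $\ell_r$. Delete the region in column $4i+1$. Move the region in column $4i+2$ one unit up if $\ell_r$ is positive, and one unit down if it is negative.

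The moved region is the *switch* of the row. The part of the row to the left of the deleted region is its *head*, and the rest is its *tail*.

#### The variable gadget

The region $c_{i,r}=R(4i,Hr)$ is the *copy* of $x_i$ in row $r$. Midway between consecutive copies, add a *test*
$$t_{i,r}=R(4i,\,Hr+d+1),\qquad 1\le i\le n,\quad 1\le r<M.$$

#### The clause gadget

A clause occupying rows $r,\dots,r'$ receives a *right wall*, consisting of the regions $R(4n+4,y)$ for even $y$ with $Hr\le y\le Hr'$. Its *clause gadget* consists of this wall and the tails of its rows.

#### Linking the gadgets

Add the *left wall*, consisting of the regions $R(0,y)$ for even $y$ with $H\le y\le HM$.

This completes the instance. It has $O(nM)$ regions and can be written down in polynomial time. The regions are disjoint: different columns are horizontally at least $1$ apart, and regions in the same column are vertically at least $1$ apart.

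#### Correctness of the reduction

Two spacing facts follow from the table.

* Regions whose columns differ by $1$, by $2$, or by more have horizontal gap $1$, $d$, or at least $d+1$, respectively.
* Row $r$ lies in the strip $Hr-1\le y\le Hr+2$. Distinct strips are at least $H-3\ge d+1$ apart.

Call two regions *far* if their distance is at least $d+1$. Far regions are never adjacent. We also use the following observation.

> $(*)$ If adjacent points differ by at least $d$ in one coordinate, then they differ by exactly $d$ in that coordinate and agree in the other.

**Lemma 1.** *The following hold for every selection of points.*

*(a) A test $t_{i,r}$ has at most one neighbor. This is either $c_{i,r}$, which is then high, or $c_{i,r+1}$, which is then low.*

*(b) An edge from a clause gadget to an outside region other than a test joins the switch of one of the clause's rows $r$ to the copy of the variable of $\ell_r$ in that row. This copy is not low if $\ell_r$ is positive, and not high if $\ell_r$ is negative.*

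*Proof.* (a) The test is far from the walls, from the other tests, and from all rows except $r$ and $r+1$. A switch has horizontal gap at least $d$ and vertical gap at least $1$ to the test, so $(*)$ excludes it. Every other region in these two rows has vertical gap $d$ to the test. By $(*)$, it can be a neighbor only if it lies in the same column and the two points face each other. Adjacency to $c_{i,r}$ thus makes the copy high and the test low. Adjacency to $c_{i,r+1}$ makes the copy low and the test high. These cannot both happen.

(b) The gadget is far from the left wall, and from the rows and right walls of other clauses. So the outside endpoint lies in the head of a row $r$ of this clause. That head is far from the right wall and from all other rows, so the inside endpoint lies in the tail of row $r$.

Let $x_i$ be the variable of $\ell_r$. The head ends in column $4i$ and the tail starts in column $4i+2$, so the endpoints are $c_{i,r}$ and the switch. Their horizontal gap is $d$, so by $(*)$ their heights agree. A raised switch shares only the top height of the copy, and a lowered switch shares only the bottom height. $\square$

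**Suppose that some selection makes $G_{d/2}$ connected.** By Lemma 1(a), every test has exactly one neighbor. Hence a simple path from a clause gadget to the left wall contains no test, and it leaves the gadget by an edge as in Lemma 1(b). Call the occurrence $\ell_r$ *active* if row $r$ contains such an edge. Every clause then has an active occurrence.

Now let $\ell_r=x_i$ be active, so that $c_{i,r}$ is not low. If $r>1$, the neighbor of $t_{i,r-1}$ must be $c_{i,r-1}$, which is therefore high, and in particular not low. Repeating this step shows that every copy of $x_i$ below row $r$ is high. All negative occurrences lie below row $r$, so by Lemma 1(b) no occurrence of $\neg x_i$ is active.

Set $x_i$ to true exactly when it has an active positive occurrence. Every active literal is then true, and $\Phi$ is satisfied.

**Conversely, suppose that $\Phi$ has a satisfying assignment.** Put $h_r=Hr+1$ if $\ell_r$ is positive, and $h_r=Hr$ if it is negative. Select heights as follows.

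* If $x_i$ is true, its copies are high and its tests are low. If $x_i$ is false, do the opposite.
* All other points of row $r$, including the switch, have height $h_r$.
* All wall points are low.

In the case of squares, take the point on the left side of each switch and on the right side of every other region.

Each test is at distance $d$ from a copy. Each wall is connected, since its consecutive points are $2\le d$ apart. A switch and the next point of its tail have equal heights and are $s+w\le d$ apart. Any other two consecutive points of a head or a tail are at most $\sqrt{s^2+1}\le d$ apart. The same bound joins each head to the left wall and each tail to its right wall.

So each clause gadget is connected, and the left wall together with all heads is connected. Finally, every clause has a true literal $\ell_r$. The copy of its variable in row $r$ has height $h_r$, and so is at distance $2s-w=d$ from the switch. This edge attaches the clause gadget to a head. Hence $G_{d/2}$ is connected, and Theorem 1 follows. $\square$

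### 2.2 Inapproximability

**Theorem 2.** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates BCU within a factor below $\sqrt5/2$ for the point pairs of Theorem 1. The same holds with $\sqrt{17}/4$ for the segments and $\sqrt{37}/6$ for the squares.*

*Proof.* If $\Phi$ is satisfiable, the optimum is at most $d/2$. Suppose that it is not.

For point pairs, every spanning tree of every selection has an edge longer than $2$. Squared distances are integers, so this edge has length at least $\sqrt5$. The optimum is therefore at least $\sqrt5/2$, while $d/2=1$.

For segments and squares, consider $G_{\lambda/2}$ with $d\le\lambda<\sqrt{d^2+1/4}$. Let *high* and *low* now mean strictly above and strictly below the horizontal midline of the region. Far regions remain nonadjacent. Observation $(*)$ now says that the points differ by less than $d+\frac12$ in the one coordinate and by less than $\frac12$ in the other.

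This suffices for the proof of Lemma 1. The regions excluded there by $(*)$ have gap at least $1$ in the other coordinate, so they are still excluded. An adjacent test and copy lie in their facing halves. A copy adjacent to a raised switch is high, and one adjacent to a lowered switch is low.

A connected $G_{\lambda/2}$ would thus give a satisfying assignment as before. So the optimum is at least $\frac12\sqrt{d^2+1/4}$. Dividing by $d/2$ gives the stated factors for $d=2$ and $d=3$. $\square$

### 2.3 BCU when the regions are unit disks

**Theorem 3.** *BCU is NP-hard for pairwise disjoint unit disks.*

*Proof.* By scaling, we may use disks of diameter $1$. Take the instance for squares, with $d=3$. Replace each square other than a switch by the disk that has the square's right side as a diameter. If $x_i$ is the variable of $\ell_r$, replace the switch of row $r$ by the disk with leftmost point $(8i+4,h_r)$.

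These disks are disjoint, and they contain all the points that we selected from a satisfying assignment. It remains to check Lemma 1, with *high* and *low* meaning the top and bottom points of a disk.

Each disk other than a switch lies in its square translated by $(\frac12,0)$, so the arguments among these disks are unchanged. A switch stays in the strip of its row, with $8i+4\le x\le 8i+5$. Its horizontal and vertical gaps to every test are both at least $5/2$, so it is not adjacent to a test. This gives (a).

The only other region outside its clause gadget that the switch can reach is $c_{i,r}$, since the rest of its head and the left wall have $x\le 8i-\frac12$. The top and bottom points of $c_{i,r}$ have $x=8i+1$. The switch has $x\ge 8i+4$, with equality only at height $h_r$. So it cannot reach the bottom point if $\ell_r$ is positive, or the top point if $\ell_r$ is negative. This gives (b), and the satisfying assignment is obtained as in Theorem 1. $\square$

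## 3 Conclusions

A single selected point can carry connectivity horizontally and a truth value vertically. For this reason, the hardness of BCU requires neither a planar formula nor separate constructions for pairs, segments and squares.

We have not tried to optimize the factors in Theorem 2, and the best achievable approximation ratios remain to be determined. It would also be interesting to know whether a similar array gives a lower bound for the worst-case problem of [4], in which an adversary selects the points.
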